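\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Flat structure from a generalized Okubo system:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kawakami and Mano proved that an extended generalized Okubo system induces a flat structure
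exactly when the entries of the last row of its matrix $T$ are local coordinates.
We derive this theorem from one matrix identity.
The proof needs no Jordan normal form, confluence process or theorem on primitive sections,
and it makes the regularity assumption on $T$ unnecessary.
We also reprove their correspondence between the four-dimensional extended WDVV equation
and the Painlev\'e equations PVI--PII.
One computation covers all five equations and gives explicit genericity conditions.
\end{abstract}

\section{Introduction}

Flat structures first appeared in K.~Saito's work on unfoldings of singularities
and on orbit spaces of real reflection groups \cite{Sai}.
B.~Dubrovin \cite{Du} found the same geometry behind the WDVV equation and tied it to isomonodromic deformations.
If the metric is dropped from his Frobenius manifolds, what remains is C.~Sabbah's Saito structure without metric \cite{Sab},
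which we call a Saito structure or a flat structure.
In dimension three, A.~Arsie and P.~Lorenzoni \cite{Lo,AL} described the regular structures of this kind
by the Painlev\'e equations PVI, PV and PIV.

The counterpart among linear differential equations is the system of rank $N$
\begin{equation}\label{eq:okubo}
 (z-T)\frac{dY}{dz}=-BY .
\end{equation}
It is called an Okubo system for diagonalizable $T$, and a generalized Okubo system for arbitrary $T$ \cite{Kaw}.
M.~Kato, T.~Mano and J.~Sekiguchi \cite{KMS} constructed flat structures on deformation spaces of Okubo systems.
H.~Kawakami and T.~Mano \cite{KM} extended the construction to generically regular $T$.
Their main theorem \cite[Theorem 3.12]{KM} states that an integrable deformation of \eqref{eq:okubo} in $N$ variables
induces a flat structure if and only if $T_{N1},\dots,T_{NN}$ are local coordinates.
Its principal consequence \cite[Theorem 5.4]{KM} is that generic solutions of PVI--PII
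correspond to generic regular solutions of the four-dimensional extended WDVV equation with weights $w_1=w_2$, $w_3=w_4$.
The Jordan type of $T$ decides which equation occurs:
\begin{equation}\label{eq:cascade}
\begin{CD}
 \text{PVI}\ (1111) @>>> \text{PV}\ (211) @>>> \text{PIV}\ (31)\\
 @. @VVV @VVV\\
 {} @. \text{PIII}\ (22) @>>> \text{PII}\ (4).
\end{CD}
\end{equation}

The purpose of this paper is to give shorter, self-contained proofs of both results.
In \cite{KM} the main theorem is reached in four steps.
The system is block diagonalized by a confluence from \cite{KMS};
primitive sections are characterized through the diagonalizing matrix;
Sabbah's theorem on primitive sections is applied;
and the result is continued across the discriminant.
We replace these steps by the identity \eqref{eq:key},
which shows that a matrix commuting with the deformation is determined by its last row.
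The axioms of a Saito structure follow by applying it to three kinds of matrices.
The argument works at every point, whatever the Jordan form of $T$.

For the Painlev\'e equations, \cite{KM} takes a known Lax pair for each equation,
converts it into a generalized Okubo system, and relies on the theory of Jimbo, Miwa and Ueno \cite{JMU}.
We start from the Okubo system and read off the Painlev\'e equation from two entries of one matrix equation.
The five cases differ only in the data substituted at the end.
For the converse it is enough to construct one constant matrix, and this is also done uniformly.
The three-dimensional correspondence of Arsie and Lorenzoni, which \cite{KM} recovers as well, is not treated here.

Several ideas below are borrowed.
Commuting two Higgs operators on a distinguished vector is the mechanism of the construction by primitive sections;
see \cite[Chapter VII]{Sab} and \cite[\S 6]{DH2}.
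Our point is that in the coordinates $T_{Nj}$ that whole construction shrinks to \eqref{eq:key}.
Lemma~\ref{lem:exist} is B.~Malgrange's universal deformation \cite{Mal}, in the form given in \cite[VI.3.a]{Sab} and \cite{DH1}.
The passage between ranks four and two comes from \cite{Ha,Kaw,Ya,KM},
and we invert it by the polynomial model of linear system theory \cite{Fu}.
Taking the zero of an off-diagonal entry as the Painlev\'e function is classical \cite{JM}.
General formulas for rank two connections, including the removal of trivial times, are given in \cite{MOA}.

The paper is arranged in the following way.
Section~\ref{sec:okubo} recalls extended generalized Okubo systems and proves their integrability and existence.
Section~\ref{sec:saito} contains the main theorem (Theorem~\ref{thm:main}), whose proof uses only the definitions,
and its consequences for the extended WDVV equation.
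Section~\ref{sec:painleve} establishes the correspondence \eqref{eq:cascade} (Theorem~\ref{thm:painleve}).

\section{Extended generalized Okubo system}\label{sec:okubo}

Let $U\subset\C^N$ be a domain.
Let $T$ and $\Omega$ be $N\times N$ matrices of holomorphic functions and holomorphic $1$-forms on $U$,
and let $B=\diag(\lambda_1,\dots,\lambda_N)$ be constant.
(In \cite{KM}, $\Omega$ and $B$ are written $\tilde\Omega$ and $B_\infty$.)
As in \cite{KM} we assume
\begin{itemize}
\item[(A)] $\lambda_i-\lambda_j\notin\Z\setminus\{0\}$ for all $i,j$.
\end{itemize}

\begin{definition}[\cite{KM}]
The Pfaffian system on $\PP^1\times U$
\begin{equation}\label{eq:pfaff}
 dY=\Xi\,Y,\qquad \Xi=-(z-T)^{-1}(dz+\Omega)B,
\end{equation}
is an \emph{extended generalized Okubo system} if
\begin{equation}\label{eq:str}
 [T,\Omega]=0,\qquad \Omega\wedge\Omega=0,\qquad dT+\Omega+[\Omega,B]=0,\qquad d\Omega=0 .
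\end{equation}
\end{definition}

Adding a scalar to $B$ does not change \eqref{eq:str}.

\begin{lemma}\label{lem:int}
The equations \eqref{eq:str} imply that \eqref{eq:pfaff} is completely integrable.
The converse holds when $B$ and $I-B$ are invertible.
\end{lemma}

\begin{proof}
Put $R=(z-T)^{-1}$, $\eta=dz+\Omega$ and $\zeta=dz-dT-\eta B$. Then
\[
 d\Xi-\Xi\wedge\Xi=R\,(\zeta\wedge R\eta-d\Omega)\,B .
\]
The third equation of \eqref{eq:str} says $\zeta=(I-B)\eta$, and the first two give $\eta\wedge R\eta=0$.
This proves integrability.
Conversely, expanding $\zeta\wedge R\eta=d\Omega$ at $z=\infty$ gives $d\Omega=0$ and $\zeta\wedge T^k\eta=0$ for $k\ge0$.
The $dz$-terms for $k=0$ give the third equation.
Hence $\eta\wedge\eta=\eta\wedge T\eta=0$, which yields the first two.
\end{proof}

\begin{remark}
The hypothesis on $I-B$, absent from \cite[Lemma 2.1]{KM}, is needed for the converse.
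For $B=I$, $\Omega=-dT$ and any $T$, the system \eqref{eq:pfaff} has the fundamental solution $(z-T)^{-1}$.
This does not affect the main theorem, which concerns \eqref{eq:str}.
\end{remark}

A matrix $T_0$ is \emph{regular} if it has one Jordan block for each eigenvalue.
Its centralizer is then the $N$-dimensional algebra $\C[T_0]$.

\begin{lemma}[Malgrange]\label{lem:exist}
Let $T_0$ be regular.
Up to isomorphism of germs $(U,u_0)$, there is exactly one extended generalized Okubo system with $T(u_0)=T_0$
for which $\Omega$ maps the tangent space at $u_0$ isomorphically onto $\C[T_0]$.
\end{lemma}

\begin{proof}
By (A), the map $C\mapsto T=-C-[C,B]$ is a linear automorphism of the space of matrices.
Where $T$ is regular, the kernel of the matrix-valued form $[T,dC]$ is the distribution $\C[T]$, of rank $N$.
For $X,X'\in\C[T]$ the Jacobi identity gives
\[
 (d[T,dC])(X,X')=-2[X,X']-\bigl[[X,X'],B\bigr]=0 .
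\]
So the distribution is integrable.
Its leaf through $T=T_0$, with $\Omega=dC$, satisfies \eqref{eq:str}.
For any system as in the statement, the matrix $C$ determined by $T$ satisfies $dC=\Omega$,
and therefore identifies $(U,u_0)$ with this leaf.
\end{proof}

\section{Saito structure}\label{sec:saito}

\subsection{Definitions}

\begin{definition}[\cite{Sab}]
A \emph{Saito structure} on $U$ consists of a flat torsion-free connection $\nabla$ on the tangent bundle,
a $1$-form $\Phi$ with values in the endomorphisms of that bundle, and vector fields $e$, $E$, such that:
\begin{itemize}
\item[(a)] the product $X\star X'=\Phi_X(X')$ is commutative and associative, $\Phi_e=\mathrm{id}$, and $\nabla e=0$;
\item[(b)] on the pull-back of the tangent bundle to $\PP^1\times U$, the connection
\[
 \widehat\nabla=\nabla+\frac{\Phi}{z}-\Bigl(\frac{\Phi(E)}{z}+\nabla E\Bigr)\frac{dz}{z}
\]
is integrable. Here $\Phi(E)$ is the endomorphism $X\mapsto\Phi_X(E)$.
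\end{itemize}
\end{definition}

We follow the conventions of \cite[\S 3.1]{KM}.
The matrix of an endomorphism $F$ in a frame $v_1,\dots,v_N$ is defined by $F(v_i)=\sum_jF_{ij}v_j$.
We put
\[
 w_j=1+\lambda_j-\lambda_N ,
\]
so that $w_N=1$, and $w_j\neq0$ by (A).

\begin{definition}
An extended generalized Okubo system \emph{induces} a given Saito structure
if there is a $\nabla$-horizontal frame $v_1,\dots,v_N$ with $v_N=e$
in which $\Phi$, $-\Phi(E)$ and $\nabla E$ have the matrices $\Omega$, $T$ and $\diag(w_1,\dots,w_N)$.
\end{definition}

In the language of \cite{KM}, this is the structure obtained by taking the $N$-th basis vector as primitive section.

\subsection{Saito structure on the space of deformations}

\begin{theorem}\label{thm:main}
An extended generalized Okubo system induces a Saito structure on $U$ if and only if
\begin{equation}\label{eq:jac}
 dT_{N1}\wedge\dots\wedge dT_{NN}\neq0\quad\text{at every point of }U .
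\end{equation}
In that case the structure is unique, the functions $t_j=-T_{Nj}/w_j$ are flat coordinates at every point,
and $e=\partial_N$, $E=\sum_jw_jt_j\partial_j$, where $\partial_j=\partial/\partial t_j$.
\end{theorem}

\begin{proof}
The last row of the third equation of \eqref{eq:str} reads
\begin{equation}\label{eq:row}
 \Omega_{Nj}=dt_j\qquad(1\le j\le N).
\end{equation}
If a Saito structure is induced, then $X=\Phi_X(e)=\sum_jdt_j(X)\,v_j$ for every vector field $X$.
So \eqref{eq:jac} holds and $v_j=\partial_j$.
This determines $\nabla$, $\Phi$, $e$ and $E=\Phi_e(E)$.

Conversely, assume \eqref{eq:jac} and write $\Omega=\sum_k\Omega_k\,dt_k$.
Let $r_1,\dots,r_N$ be the standard row vectors, so that \eqref{eq:row} says $r_N\Omega_i=r_i$.
If a matrix $A$ commutes with every $\Omega_i$, then
\begin{equation}\label{eq:key}
 r_iA=r_N\Omega_iA=r_NA\,\Omega_i=\sum_kA_{Nk}\,r_k\Omega_i .
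\end{equation}
By \eqref{eq:str} this applies to $A=\Omega_j$, $A=I$ and $A=T$.
The first choice gives $r_i\Omega_j=r_j\Omega_i$, which turns \eqref{eq:key} into $A=\sum_kA_{Nk}\Omega_k$.
With the other two choices we obtain
\begin{equation}\label{eq:three}
 r_i\Omega_j=r_j\Omega_i,\qquad \Omega_N=I,\qquad T=-\sum_kw_kt_k\Omega_k .
\end{equation}

Define $\nabla$ by $\nabla\partial_j=0$, let $\Phi$ have the matrix $\Omega$ in the frame $\partial_j$,
and take $e$, $E$ as in the statement.
By \eqref{eq:three}, the product $\star$ is commutative, $e$ is its unit, and $-\Phi(E)=-\Phi_E$ has the matrix $T$.
The product is associative because it is commutative and the $\Omega_k$ commute.
The matrix of $\nabla E$ is $\diag(w_j)=B+(1-\lambda_N)I$.
Hence $\widehat\nabla$ has the matrix $\Gamma=\Omega/z+(T/z-\diag(w_j))\,dz/z$, and its curvature
\[
 d\Gamma-\Gamma\wedge\Gamma=\frac{d\Omega}{z}-\frac{\Omega\wedge\Omega}{z^2}
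 +\Bigl(\frac{dT+\Omega+[\Omega,B]}{z^2}+\frac{[T,\Omega]}{z^3}\Bigr)\wedge dz
\]
vanishes by \eqref{eq:str}.
\end{proof}

\begin{remark}
The proof uses neither the regularity of $T$ nor canonical coordinates,
which are the assumptions (A3) and (A4) of \cite{KM}.
From (A) it uses only $w_j\neq0$.
\end{remark}

The \emph{extended WDVV equation} for a potential vector field $\vec g=(g_1,\dots,g_N)$ \cite{Man,KoM,KMS} is
\begin{equation}\label{eq:wdvv}
 [\Omega_k,\Omega_l]=0,\qquad \Omega_N=I,\qquad Eg_j=(1+w_j)g_j,
 \qquad\text{where }(\Omega_k)_{ij}=\partial_k\partial_ig_j .
\end{equation}

\begin{corollary}\label{cor:wdvv}
The formulas $\Omega_{ij}=d(\partial_ig_j)$ and $T_{ij}=-(1+w_j-w_i)\partial_ig_j$
give a bijection between germs of solutions of \eqref{eq:wdvv}
and germs of extended generalized Okubo systems satisfying \eqref{eq:jac}, written in the coordinates $t_j$.
\end{corollary}

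\begin{proof}
Given such a system, put $C_{ij}=-T_{ij}/(1+w_j-w_i)$.
Then $dC=\Omega$ by \eqref{eq:str}, and \eqref{eq:three} gives $\partial_kC_{ij}=\partial_iC_{kj}$ and $EC=-T$.
As in \cite{KM}, set $g_j=(1+w_j)^{-1}\sum_iw_it_iC_{ij}$. Then
\[
 (1+w_j)\,\partial_kg_j=w_kC_{kj}+EC_{kj}=(1+w_j)C_{kj},
\]
and \eqref{eq:wdvv} follows.
Conversely, differentiating the last equation of \eqref{eq:wdvv} gives $T=-\sum_kw_kt_k\Omega_k$.
This implies \eqref{eq:str} and $T_{Nj}=-w_jt_j$.
Finally, by homogeneity $\vec g$ is determined by its first derivatives.
\end{proof}

We call $r_N$ \emph{cyclic} for $T_0$ if $r_N,r_NT_0,\dots,r_NT_0^{N-1}$ are linearly independent.
This is the explicit form of the genericity condition in \cite[Corollary 3.13]{KM}.

\begin{corollary}\label{cor:init}
A regular matrix $T_0$ is the initial value $T(u_0)$ of a germ of a solution of \eqref{eq:wdvv}
if and only if $r_N$ is cyclic for $T_0$. The germ is then unique.
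\end{corollary}

\begin{proof}
By \eqref{eq:row}, the condition \eqref{eq:jac} at $u_0$ means that $X\mapsto r_N\Omega(X)$ is bijective.
Since $\Omega(X)\in\C[T_0]$, this holds exactly when $\Omega$ is an isomorphism onto $\C[T_0]$ and $r_N$ is cyclic.
Now apply Lemma~\ref{lem:exist} and Corollary~\ref{cor:wdvv}.
\end{proof}

\section{Uniform derivation of the Painlev\'e equations}\label{sec:painleve}

Let $N=4$ and $(w_j)=(1+\lambda,1+\lambda,1,1)$ with $\lambda\notin\Z$, and take $B=\diag(\lambda,\lambda,0,0)$.
Consider a germ at $u_0$ of a solution of \eqref{eq:wdvv} with $T(u_0)$ regular; we shrink $U$ whenever necessary.
Write
\[
 H(z)=\det(z-T)=\prod_k(z-z_k)^{m_k},\qquad m_1\ge m_2\ge\cdots,
\]
with distinct $z_k$, and call the partition $(m_k)$ the \emph{type}.
Let $D\subset\PP^1\times U$ be the divisor $H=0$.
We write $F\approx F'$ if $F-F'$ is holomorphic near $D$.

\subsection{Reduction to rank two}

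The last two columns of $\Xi$ vanish.
By Lemma~\ref{lem:int}, its upper left $2\times2$ block $\omega$ therefore satisfies $d\omega=\omega\wedge\omega$.
So $\tr\omega$ is closed, and the traceless part $\omega_0$ of $\omega$ is again integrable.
On each fibre $\PP^1\times\{u\}$ we have $\omega=M(z)\,dz/H(z)$,
where $M$ is $-\lambda$ times the upper left block of the adjugate matrix $\adj(z-T)$.
Thus $M$ is cubic with leading coefficient $-\lambda I$,
and $H$ divides $\det M$ by Jacobi's identity for the minors of an adjugate.
Put $\tau=\tr M$ and assume:
\begin{itemize}
\item[(G1)] $\tau$ and $H$ have no common root at $u_0$.
\end{itemize}
Then $P=M/\tau-I/2$ is holomorphic near $D$, and $-\det P=1/4-\det M/\tau^2$.

\begin{lemma}\label{lem:polar}
The type is constant on $U$.
The form $\omega_0$ is holomorphic outside $D$, and $\omega_0\approx P\,\tr\omega$.
If $X$ is a vector field on $U$ and $\Omega(X)=-f(T)$ with $f\in\mathcal O_U[z]$, then $\omega(X+f\partial_z)\approx0$.
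\end{lemma}

\begin{proof}
Every $X$ admits such an $f$, because $T$ is regular.
The matrix $Q=(f(z)-f(T))(z-T)^{-1}$ is a polynomial in $z$.
Since $XT=f(T)+[f(T),B]$, we have
\[
 (X+f\partial_z)\log H=\tr Q,\qquad \Xi(X+f\partial_z)=-QB .
\]
By the first formula, the flow of $X+f\partial_z$ multiplies $H$ by a nonvanishing function,
so it preserves the multiplicities of the roots.
The second formula gives the last assertion.
Hence $\omega_0-P\tr\omega$ is holomorphic near $D$ on each field $X+f\partial_z$.
It vanishes on $\partial_z$, and these fields together span the tangent bundle, so $\omega_0\approx P\tr\omega$.
At $z=\infty$ the form $\omega+\lambda I\,dz/z$ is holomorphic, and so is $\omega_0$.
\end{proof}

On each fibre, $\tr\omega$ has a pole of order exactly $m_k$ at $z_k$ and a simple pole with residue $2\lambda$ at $z=\infty$.
All its residues are constant, since it is closed.
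Choose a fibre coordinate $x$, fractional linear in $z$ with coefficients holomorphic on $U$,
that sends $z_1$ to $\infty$ and sends $z_2,z_3$, when present, to $0,1$.
There remains a scaling for the types $31$ and $22$, and an affine map for the type $4$.
We use it to bring the partial fraction expansion of $\tr\omega$ to the form
\begin{equation}\label{eq:phi}
 \tr\omega=d\varphi,\qquad \varphi=\psi(x,s)+2\lambda\log(x-c)+(\text{a function on }U),
\end{equation}
with $\psi$ as in the table below.
Here $c$ is the value of $x$ at $z=\infty$, $s$ is a holomorphic function on $U$, and the $\theta_i$ are constants.
(It suffices to match the $dx$-terms, because a closed form without $dx$-term comes from $U$.)
We put $\theta=2\lambda+\sum_i\theta_i$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l|c|c}
 J&\text{type}&h(x)&\psi(x,s)&\rho(s)&a\\ \hline
 \mathrm{VI}&1111&x(x-1)(x-s)&\theta_0\log x+\theta_1\log(x-1)+\theta_2\log(x-s)&s(s-1)&\theta/2\\
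 \mathrm{V}&211&x(x-1)&sx+\theta_0\log x+\theta_1\log(x-1)&s&s/2\\
 \mathrm{IV}&31&x&x^2/4+sx+\theta_0\log x&1/2&1/4\\
 \mathrm{III}&22&x^2&sx-1/x+\theta_0\log x&s&s/2\\
 \mathrm{II}&4&1&2x^3/3+sx&2&1
\end{array}
\]
The polynomial $h$, of degree $4-m_1$, defines the finite part of $D$.
At $x=\infty$ we have $h\varphi_x=2ax^2+O(x)$.
By (G1), $a\rho\neq0$.
The function $\rho$ will normalize the time derivative.

On each fibre $\omega_0=L(x)\,dx/h(x)$, where $L=h\varphi_xP$.
The orders of the poles show that $L$ is a traceless polynomial of degree at most two.
Its $x^2$-coefficient is $L_2=2aP|_{x=\infty}$, with eigenvalues $\pm a$.
The function $h\varphi_x^2$ has poles of order $m_k$ at the points of $D$, and $\det M/\tau^2$ vanishes there to at least that order.
Hence $\Delta=-\det L$ satisfies $\Delta/h\approx h\varphi_x^2/4$, that is,
\begin{equation}\label{eq:Delta}
 \Delta=h\,(W+\varepsilon),
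\end{equation}
where $\varepsilon$ is independent of $x$ and $W$ is the sum of the principal parts of $h\varphi_x^2/4$ at the points of $D$.
Explicitly,
\[
4W=\begin{cases}
 \theta^2x+\dfrac{\theta_0^2s}{x}+\dfrac{\theta_1^2(1-s)}{x-1}+\dfrac{\theta_2^2s(s-1)}{x-s}&(\mathrm{VI}),\\[2mm]
 s^2x^2+(2\theta s-s^2)x-\theta_0^2/x+\theta_1^2/(x-1)&(\mathrm{V}),\\
 x^3/4+sx^2+(s^2+\theta)x+\theta_0^2/x&(\mathrm{IV}),\\
 s^2x^2+2\theta sx+2\theta_0/x+1/x^2&(\mathrm{III}),\\
 4x^4+4sx^2+4\theta x&(\mathrm{II}).
\end{cases}
\]

After a gauge transformation $U\to SL_2(\C)$ we have $L_2=\diag(a,-a)$. We assume:
\begin{itemize}
\item[(G2)] at $u_0$ the entry $L_{12}$ has degree one, and its root $q$ satisfies $h(q)\neq0$.
\end{itemize}
A further diagonal gauge transformation gives $L_{12}=x-q$.
These transformations conjugate $P$ and preserve $\omega_0\approx P\,d\varphi$.
Put $p=L_{11}(q)$.

\subsection{The deformation equation}

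Set $\xi=x(x-1)$ and $\chi=x+s-1$ for $J=\mathrm{VI}$, and $\xi=\chi=0$ otherwise.
A prime denotes $\partial/\partial x$, and a dot denotes $\rho(s)\,d/ds$.

\begin{proposition}\label{prop:ode}
Assume {\rm(G1)} and {\rm(G2)}. Then $ds\neq0$, the functions $q$ and $p$ depend only on $s$, and
\begin{equation}\label{eq:ode}
 \dot q=2p+\xi(q),\qquad
 \dot p=\frac{h'(q)}{h(q)}\,p^2+\chi(q)\,p+h(q)\bigl(W'(q)+a\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For a vector field $X$ on $U$, let $\tilde X$ be its lift with $\tilde Xx=0$.
In the coordinate $z$ it is $X+v(z)\partial_z$ with $\deg v\le2$.
By \eqref{eq:phi}, $\tilde X\varphi\approx\psi_s\,Xs$.

Take $X$ with $\Omega(X)=-T^3$, which exists by the proof of Corollary~\ref{cor:init}.
Suppose that $Xs=0$ at $u_0$.
On that fibre, $\tilde X\varphi$ is then holomorphic at the roots of $H$,
and so is $(X+z^3\partial_z)\varphi$ by Lemma~\ref{lem:polar}.
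Their difference is $(z^3-v)\tau/H$, so the quartic $H$ divides the cubic $z^3-v$.
This is impossible, and hence $ds\neq0$.

If $Xs$ vanishes identically, then $K=\omega_0(\tilde X)$ has no pole on the fibres, so it is independent of $x$.
Integrability gives $\tilde XL=[K,L]$.
The $x^2$-coefficient shows that $K$ is diagonal, and the $(1,2)$-entry then shows that $K=0$.
So $L$, $q$ and $p$ depend only on $s$.

Now let $Xs=\rho(s)$ and $V=\tilde X+\xi\partial_x$.
The table shows that $[V,h\partial_x]=\chi h\partial_x$,
that $V\varphi$ is holomorphic at the finite points of $D$,
and that $V\varphi=2ax+O(1)$ at $x=\infty$.
By Lemma~\ref{lem:polar}, $K=\omega_0(V)$ equals $xL_2+K_0$ with $K_0$ independent of $x$.
Evaluating $d\omega_0=\omega_0\wedge\omega_0$ on $V$ and $h\partial_x$, we get
\begin{equation}\label{eq:lax}
 \dot L+\xi L'-hL_2-\chi L=[K,L].
\end{equation}
The $(1,2)$-entry of \eqref{eq:lax} is
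\[
 -\dot q+\xi-\chi\cdot(x-q)=2K_{11}\cdot(x-q)-2K_{12}L_{11}.
\]
Its $x^2$-coefficient gives $K_{12}=1$, and its value at $x=q$ is the first equation of \eqref{eq:ode}.
At $x=q$, the $(1,1)$-entry of \eqref{eq:lax} is $\dot L_{11}+\xi L_{11}'-ah-\chi p=L_{21}$.
Therefore, with all functions of $x$ evaluated at $q$,
\[
 \dot p=\dot L_{11}+L_{11}'\dot q=2pL_{11}'+L_{21}+ah+\chi p=\Delta'+ah+\chi p ,
\]
because $\Delta=L_{11}^2+(x-q)L_{21}$.
Finally, \eqref{eq:Delta} and $\Delta(q)=p^2$ give $\Delta'=p^2h'/h+hW'$ at $q$.
\end{proof}

Eliminating $p$ from \eqref{eq:ode}, we obtain
\begin{equation}\label{eq:second}
 \ddot q=\frac{h'(q)}{2h(q)}\,\dot q^{\,2}+2h(q)\bigl(W'(q)+a\bigr)
 +\left\{\frac{h(q)}2\Bigl(1+\frac{\rho}{(q-s)^2}\Bigr)-\frac{\rho\,\dot q}{q-s}\right\},
\end{equation}
where the term in braces is present only for $J=\mathrm{VI}$.
On substituting $h$, $\rho$, $a$ and $W$, equation \eqref{eq:second} becomes the Painlev\'e equation P$J$ for $y(t)$,
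in the standard form \cite[\S 32.2]{DLMF}, with the following variables and parameters.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
 J&\text{variables}&\text{parameters }\alpha,\beta,\gamma,\delta\\ \hline
 \mathrm{VI}&s=t,\ q=y&(\theta+1)^2/2,\ \ -\theta_0^2/2,\ \ \theta_1^2/2,\ \ (1-\theta_2^2)/2\\
 \mathrm{V}&s=t,\ q=1/(1-y)&\theta_0^2/2,\ \ -\theta_1^2/2,\ \ \theta+1,\ \ -1/2\\
 \mathrm{IV}&s=t,\ q=y&-\theta-1,\ \ -2\theta_0^2\\
 \mathrm{III}&s=t^2/4,\ q=2y/t&2\theta+2,\ \ -2\theta_0,\ \ 1,\ \ -1\\
 \mathrm{II}&s=t,\ q=y&(\theta+1)/2
\end{array}
\]
For example, when $J=\mathrm{II}$ it reads $4\,d^2q/ds^2=8q^3+4sq+2(\theta+1)$.
Every value of the parameters occurs, up to the usual scalings of PV with $\delta\neq0$ and of PIII with $\gamma\delta\neq0$.

\subsection{From Painlev\'e functions to potential vector fields}

Fix $J$ and constants $\theta,\theta_i$, and put $\lambda=(\theta-\sum_i\theta_i)/2$.
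We impose the following generic condition on these constants.
\begin{itemize}
\item[(G3)] $\lambda\notin\Z$, and the residues of $d\varphi$ at the simple points of $D$ differ from $0$ and $-\lambda$.
\end{itemize}
The residues in question are $\theta_0,\theta_1,\theta_2,-\theta$ for VI, $\theta_0,\theta_1$ for V, and $\theta_0$ for IV.
There are none for III and II.

\begin{proposition}\label{prop:converse}
Assume {\rm(G3)}. Let $q(s)$ be a solution of \eqref{eq:second}, holomorphic at a point $s_0$ where $\rho\neq0$ and $h(q)\neq0$.
Then $q(s)$ arises, through Proposition~\ref{prop:ode}, from a germ of a solution of \eqref{eq:wdvv}.
\end{proposition}

\begin{proof}
We construct the initial matrix $T_0$; all quantities are taken at $s=s_0$.
Define $p$ by the first equation of \eqref{eq:ode}.
Define $\Delta$ by \eqref{eq:Delta}, choosing $\varepsilon$ so that $\Delta(q)=p^2$.
It is a quartic with leading coefficient $a^2\neq0$.
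So there is a quadratic $L_{11}=ax^2+\cdots$ with $\deg(\Delta-L_{11}^2)\le2$ and $L_{11}(q)=p$.
Put
\[
 L_{22}=-L_{11},\qquad L_{12}=x-q,\qquad L_{21}=(\Delta-L_{11}^2)/(x-q).
\]

Choose $c$ with $h(c)\neq0$, and put $z=1/(x-c)$ and $\varphi=\psi+2\lambda\log(x-c)$.
Let $H(z)$ be the monic quartic whose roots are the points $h=0$, with their multiplicities,
and the point $x=\infty$, with multiplicity $m_1$.
Define $M$ by
\[
 \frac{M\,dz}{H}=\Bigl(\frac Lh+\frac{\varphi_x}2I\Bigr)dx .
\]
Then $M$ is cubic with leading coefficient $-\lambda I$, and $\tau=\tr M$ is prime to $H$ by (G3) and $\rho\neq0$.
The determinant of the right side is $(h\varphi_x^2/4-\Delta/h)\,dx^2/h$.
It has a pole of order at most $m_k$ at the root $z_k$, so $H$ divides $\det M$.

Let $\mathcal A=\C[z]/(H)$.
Over each local factor of $\mathcal A$, the matrix $M$ has determinant zero and an invertible diagonal entry.
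Hence $M=\mathbf m\,\mathbf n$ over $\mathcal A$, for a column $\mathbf m$ and a row $\mathbf n$.
Let $T_0$ be multiplication by $z$ on $\mathcal A$; it is regular, with characteristic polynomial $H$.
Define $\iota:\C^2\to\mathcal A$ and $\kappa:\mathcal A\to\C^2$ by
\[
 \iota(\mathbf y)=\mathbf n\,\mathbf y,\qquad
 \kappa(b)=-\frac1\lambda\sum_k\Res_{z=z_k}\frac{\mathbf m\,b\,dz}{H}.
\]
The partial fraction expansion of $M/H$ says that $-\lambda\,\kappa\,(z-T_0)^{-1}\iota=M/H$.
Letting $z\to\infty$ gives $\kappa\iota=I$.
As a basis of $\mathcal A$, take the images under $\iota$ of the standard vectors, followed by a basis of $\ker\kappa$.
Then $M$ is $-\lambda$ times the upper left block of $\adj(z-T_0)$, as required.

It remains to make $r_4$ cyclic, which means that $r_4$ annihilates no eigenvector of $T_0$.
By changing the basis of $\ker\kappa$, we can make $r_4$ any nonzero linear form vanishing on $\operatorname{im}\iota$.
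There are finitely many eigenlines, so it suffices to show that none lies in $\operatorname{im}\iota$.
If the eigenline of $z_k$ did, the last two rows of $\adj(z_k-T_0)$ would vanish, and then
\[
 \tau(z_k)=-\lambda\tr\adj(z_k-T_0)=-\lambda\,\frac{dH}{dz}(z_k).
\]
For $m_k>1$ this contradicts $\tau(z_k)\neq0$.
For $m_k=1$ it makes the residue of $d\varphi$ at $z_k$ equal to $-\lambda$, against (G3).

By Corollary~\ref{cor:init}, $T_0$ is the initial value of a solution of \eqref{eq:wdvv}.
This solution satisfies (G1) and (G2), with the normalized coordinate equal to our $x$ at $u_0$.
Proposition~\ref{prop:ode} yields a solution of \eqref{eq:ode} with the given constants and initial values.
By uniqueness for ordinary differential equations, it is the given one.
\end{proof}

Together, the two propositions give \cite[Theorem 5.4]{KM} in the following explicit form.

\begin{theorem}\label{thm:painleve}
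Consider the four-dimensional extended WDVV equation with $w_1=w_2=1+\lambda$ and $w_3=w_4=1$, where $\lambda\notin\Z$.
\begin{itemize}
\item[\rm(i)] A solution with $T(u_0)$ regular that satisfies {\rm(G1)} and {\rm(G2)}
gives a solution $q(s)$ of the Painlev\'e equation attached to its type in \eqref{eq:cascade}.
These conditions hold for generic $T(u_0)$ of each type.
\item[\rm(ii)] Every solution of one of the equations {\rm PVI--PII} whose parameters satisfy {\rm(G3)} is obtained in this way,
near any point at which $q$ is holomorphic and $\rho\,h(q)\neq0$.
\item[\rm(iii)] The arrows of the coalescence cascade \eqref{eq:cascade} are exactly the mergers of two Jordan blocks.
\end{itemize}
\end{theorem}

\begin{proof}
The regular matrices of one type form an irreducible variety.
Those for which $r_4$ is cyclic and (G1), (G2) hold, for one of the finitely many choices of $x$,
form a constructible set that is open in the classical topology.
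This set is nonempty by Proposition~\ref{prop:converse}, so it contains a dense Zariski open subset.
The rest of (i) is Proposition~\ref{prop:ode} with \eqref{eq:second}, and (ii) is Proposition~\ref{prop:converse}.
For (iii), the mergers of two parts of a partition of $4$ are
$1111\to211$, $211\to31$, $211\to22$, $31\to4$ and $22\to4$.
\end{proof}

\end{document}
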